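\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PES}{{\rm PES}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of strong positive recurrence for potentials of surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Luo and Yang: a $C^\infty$ surface diffeomorphism is strongly positively recurrent for every H\"older potential whose oscillation is smaller than the topological entropy.
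The proof iterates one elementary weighted covering of short curves. It uses neither the continuity of Lyapunov exponents nor homoclinic classes, and it applies to every continuous potential whose pressure exceeds its maximal ergodic average.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Strong positive recurrence for potentials}

Let $M$ be a closed $C^\infty$ Riemannian surface and let $f:M\to M$ be a diffeomorphism. Given a continuous function $\phi:M\to\RR$ and an $f$-invariant probability measure $\mu$, we write
$$P_\mu(\phi):=h_\mu(f)+\int\phi~{\rm d}\mu,\qquad S_n\phi:=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad {\rm Var}(\phi):=\sup\phi-\inf\phi .$$
The variational principle identifies $\sup_\mu P_\mu(\phi)$ with the topological pressure $P(\phi)$. The measures attaining this supremum are the \textit{equilibrium states} of $\phi$.

When $f$ is $C^\infty$, equilibrium states exist by the work of Yomdin \cite{Yom87} and Newhouse \cite{New89}. Buzzi--Crovisier--Sarig studied their finiteness and uniqueness in \cite{BCS22}. In \cite{BCS25} they introduced strong positive recurrence (SPR) for diffeomorphisms, showed that it implies exponential mixing, and verified it for the zero potential when $h_{\rm top}(f)>0$. Luo--Yang \cite{LuY26} then verified it for all H\"older potentials with ${\rm Var}(\phi)<h_{\rm top}(f)$. This has the following consequence, in which $\|\cdot\|_\beta$ is the $\beta$-H\"older norm.

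\begin{Theorem}[Luo--Yang]\label{Thm:mixing}
Suppose that $f$ is a topologically mixing $C^\infty$ surface diffeomorphism and that $\phi$ is H\"older continuous with ${\rm Var}(\phi)<h_{\rm top}(f)$. Then $\phi$ has exactly one equilibrium state $\mu$. For each $\beta>0$ there are $C>0$ and $\vartheta\in(0,1)$ such that all $\beta$-H\"older functions $V_1,V_2$ satisfy
$$\Big|\int V_1\cdot (V_2\circ f^n)~{\rm d}\mu-\int V_1~{\rm d}\mu\int V_2~{\rm d}\mu\Big|\le C\vartheta^n\|V_1\|_\beta\|V_2\|_\beta,\quad\forall n>0 .$$
\end{Theorem}

Our purpose is to prove the underlying SPR theorem directly. We use the definitions of \cite{LuY26}.

\begin{Definition}
Let $\chi,\varepsilon>0$ and $\ell\ge1$. A point $x$ belongs to the Pesin set $\PES^{\chi,\varepsilon}_\ell(f)$ if there is a $Df$-invariant splitting $E^u\oplus E^s$ along its orbit such that, for all $k\in\ZZ$ and $n>0$,
\begin{itemize}
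\item $\|Df^{-n}|_{E^u(f^kx)}\|$ and $\|Df^{n}|_{E^s(f^kx)}\|$ are at most $\ell e^{|k|\varepsilon}e^{-(\chi-\varepsilon)n}$;
\item $\sin\angle(E^u(f^kx),E^s(f^kx))\ge\ell^{-1}e^{-|k|\varepsilon}$.
\end{itemize}
\end{Definition}

These sets are compact and increase with $\ell$.

\begin{Definition}
The diffeomorphism $f$ is $\chi$-SPR for $\phi$ if
$$\lim_{\ell\to\infty}\liminf_{n\to\infty}\mu_n(\PES^{\chi,\varepsilon}_\ell(f))=1$$
whenever $\varepsilon>0$ and $\mu_n$ are ergodic measures with $P_{\mu_n}(\phi)\to P(\phi)$.
\end{Definition}

\begin{theoremalph}[Luo--Yang]\label{Thm:A}
If $f$ is a $C^\infty$ surface diffeomorphism and $\phi$ is a H\"older continuous function with ${\rm Var}(\phi)<h_{\rm top}(f)$, then $f$ is $\chi$-SPR for $\phi$ for some $\chi>0$.
\end{theoremalph}

We compare the earlier routes to SPR with the one taken here.
\begin{itemize}
\item The proof in \cite{LuY26} first shows that limits of the measures $\mu_n$ are ergodic. This uses the theory of homoclinic classes in \cite{BCS22}, which depends on symbolic coding and a dynamical Sard lemma. It then obtains the convergence of Lyapunov exponents from \cite{BCS22I} or \cite{Bur24P}, which decompose the limit measure on the projective bundle. Finally, a criterion of \cite{BCS25} turns this convergence into SPR.

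\item For $\phi\equiv0$, Burguet--Luo--Yang \cite{BLY25} avoid the continuity of exponents. Using Burguet's reparametrizations, they bound the entropy in terms of the measure of a set with long unstable manifolds and good hyperbolicity. They then pass to Pesin sets by \cite[Proposition 2.21]{BCS25}. This is the closest earlier work. Their estimate concerns measures with entropy close to $h_{\rm top}(f)$, so it does not give Theorem \ref{Thm:A} as it stands. Burguet--Liao--Tong \cite{BLT26} treat $\phi\equiv0$ in any dimension under an entropy gap condition, by means of a reparametrization tree and a decomposition into hyperbolic and neutral parts.

\item Here we fix a single time $m$, and call a tangent vector slow if it grows at rate at most $\chi$ up to time $m$. The slow part of a short curve is covered by few pieces. We can therefore add a bonus to the potential on slow vectors, and the weighted number of pieces is still about $e^{mP(\phi)}$. Iterating this one estimate shows that $E^u$ is rarely slow, and the maximal ergodic inequality then gives the Pesin sets. We take no limit of measures and do not enumerate patterns of hyperbolic and neutral times.
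\end{itemize}

The argument proves a quantitative statement for a larger class of potentials. Let
$$b(\phi):=\lim_{n\to\infty}\frac1n\max_M S_n\phi$$
be the maximal ergodic average; the limit exists by subadditivity. Every invariant $\mu$ satisfies $\int\phi~{\rm d}\mu\le b(\phi)\le\sup\phi$. Since $P(\phi)\ge h_{\rm top}(f)+\inf\phi$, we have
\begin{equation}\label{eq:gap}
P(\phi)-b(\phi)\ge h_{\rm top}(f)-{\rm Var}(\phi).
\end{equation}

\begin{theoremalph}\label{Thm:B}
Let $f$ be a $C^\infty$ surface diffeomorphism, let $\phi$ be continuous, and let $0<\chi<P(\phi)-b(\phi)$ and $\varepsilon>0$. There is $C>0$ with the following property. For every $\tau>0$ there is $\ell\ge1$ such that every ergodic measure $\mu$ satisfies
$$\mu\big(M\setminus\PES^{\chi,\varepsilon}_\ell(f)\big)\le C\big(P(\phi)-P_\mu(\phi)\big)+\tau .$$
\end{theoremalph}

By \eqref{eq:gap}, Theorem \ref{Thm:B} implies Theorem \ref{Thm:A}, with any $\chi\in(0,h_{\rm top}(f)-{\rm Var}(\phi))$.

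Apart from textbook ergodic theory, the proof quotes only the classical facts collected in Theorem \ref{Thm:classical}. They concern one measure at a time and carry no uniformity in the measure. The part of Yomdin theory that we need is proved in full.

Several ideas are borrowed. Bounded curves and Lemma \ref{Lem:cut} are a crude form of Burguet's version \cite{Bur12,Bur24S} of Yomdin's method \cite{Yom87}. The principle that orbit segments without expansion create little entropy comes from \cite{BCS22I}. For $\phi\equiv0$, an estimate of the same form as Theorem \ref{Thm:B} is \cite[Theorem E]{BLY25}. Pliss-type arguments are used to construct Pesin sets in \cite{BCS25}, and iterating a one-step weighted bound on curves is familiar from growth lemmas for billiards \cite{Che99}. The simplification lies in the weighted covering of Lemma \ref{Lem:weights}, and in working throughout with slowness at one fixed time.

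\subsection{Consequences for equilibrium states}

The passage from SPR to statistical properties is the general theory of \cite{BCS25}, and we leave it unchanged. Section \ref{SEC:mixing} recalls how it gives Theorem \ref{Thm:mixing}. The theorems of \cite[Section 1.2]{LuY26} whose hypothesis is SPR now apply to all H\"older potentials with $b(\phi)<P(\phi)$. They include the ergodicity of limit measures and the convergence of exponents, which are thus consequences of Theorem \ref{Thm:A} and no longer steps in its proof. We do not treat the variants of Theorem \ref{Thm:A} for finite smoothness or for a single homoclinic class \cite[Sections 2.4 and 2.5]{LuY26}.

\section{Proof of Theorems \ref{Thm:A} and \ref{Thm:B}}

In this section $f$, $\phi$ and $\chi$ are as in Theorem \ref{Thm:B}, and we write
$$P:=P(\phi),\qquad \Delta:=P-b(\phi)-\chi>0 .$$
A change of Riemannian metric affects only the constant $\ell$. So we embed $M$ in some $\RR^d$ and use the induced metric. Distances between points are Euclidean unless otherwise stated. Extend $f$ and $f^{-1}$ to $C^\infty$ maps of $\RR^d$, and fix $L\ge e^\chi$ bounding the norms of the derivatives of both extensions at the points of $M$.

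\subsection{Unstable manifolds and slow vectors}

A \textit{curve} is a $C^\infty$ immersion $\gamma:\RR\to M$. We abbreviate $f^k\circ\gamma$ to $f^k\gamma$.

\begin{Theorem}\label{Thm:classical}
Let $\mu$ be an ergodic measure with $h_\mu(f)>0$.
\begin{enumerate}
\item[(1)] {\rm (Oseledets, Pesin, Ruelle; see \cite{Rue78,Rue79}.)} The measure $\mu$ has one positive and one negative Lyapunov exponent, with invariant line fields $E^u$ and $E^s$. For almost every $x$, the unstable manifold $W^u(x)$ is the image of an injective curve and is tangent to $E^u(x)$ at $x$.
\item[(2)] {\rm (Ledrappier--Young \cite[Section 7.2]{LeY85}.)} There is a measurable partition subordinate to $W^u$ whose conditional measures $\mu^u_x$ satisfy, for almost every $x$,
$$\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\mu^u_x\big(V(x,n,\rho)\big)=h_\mu(f).$$
Here $V(x,n,\rho)$ is the set of $y\in W^u(x)$ such that the distance from $f^kx$ to $f^ky$ along $W^u(f^kx)$ is less than $\rho$ for $0\le k<n$.
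\end{enumerate}
\end{Theorem}

We call a nonzero tangent vector $v$ \textit{$m$-slow} if
$$\|Df^kv\|\le e^{\chi k}\|v\|,\quad\forall~ 0\le k\le m .$$
Let $B^u_m$ be the set of points $x$ at which $E^u(x)$ is spanned by an $m$-slow vector. Define $B^s_m$ in the same way from $f^{-1}$ and $E^s$. Both sets decrease with $m$. The main estimate is the following.

\begin{Proposition}\label{Prop:main}
For every $\eta>0$ there is $m\ge1$ such that every ergodic measure $\mu$ with positive entropy satisfies
$$P_\mu(\phi)+\Delta\cdot\mu(B^u_m)\le P+4\eta .$$
\end{Proposition}

We prove it in Sections \ref{SEC:curves} and \ref{SEC:weights}, where $\eta$ is fixed.

\subsection{Bounded curves}\label{SEC:curves}

All intervals below are compact and may be single points. The \textit{size} of a curve $\gamma$ on an interval $J$ is $\size(\gamma,J):=|J|\sup_J\|\gamma'\|$. It bounds the length of $\gamma|_J$. For an integer $r\ge1$, we say that $\gamma$ is \textit{$r$-bounded on $J$} if
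$$|J|^s\sup_J\|\gamma^{(s+1)}\|\le\tfrac12\inf_J\|\gamma'\|,\quad\forall~1\le s\le r .$$
This property passes to subintervals. Both notions are invariant under affine changes of parameter. If $\gamma$ is $r$-bounded on $J=[t_0,t_1]$, then $\|\gamma'(t')-\gamma'(t)\|\le\frac12\|\gamma'(t)\|$ for all $t,t'\in J$. This inequality and its integral in $t'$ give
\begin{equation}\label{eq:straight}
\sup_J\|\gamma'\|\le2\inf_J\|\gamma'\|,\qquad \size(\gamma,J)\le2\|\gamma(t_1)-\gamma(t_0)\| .
\end{equation}

\begin{Lemma}\label{Lem:cut}
There are integers $r,N\ge1$ and $\delta>0$ with the following property. If $\gamma$ is $r$-bounded on $I$ and $\size(\gamma,I)\le\delta$, then $I$ is a union of at most $e^{\eta N}$ intervals on each of which $f^N\gamma$ is $r$-bounded.
\end{Lemma}

\begin{proof}
Let $r$ and $N$ be arbitrary for the moment. We may assume $I=[0,1]$. Put $a:=\inf_I\|\gamma'\|\le\delta\le1$. On $I$, the derivatives of $\gamma$ of orders $1,\dots,r+1$ have norm at most $2a$, and the last one has norm at most $a/2$. By the chain rule, $(f^N\gamma)^{(r+1)}$ is the sum of $Df^N\cdot\gamma^{(r+1)}$ and of terms containing at least two such derivatives as factors. Hence
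$$\|(f^N\gamma)^{(r+1)}\|\le\tfrac12L^Na+C(f,N,r)a^2\le L^Na,$$
provided that $\delta$ is small in terms of $f,N,r$. With $v:=L^Na^{-1}(f^N\gamma)'$ and $\Lambda:=2L^{2N}$, we get
$$1\le\|v\|\le\Lambda,\qquad\|v^{(r)}\|\le\Lambda\qquad\text{on }I .$$
We subdivide $I$ three times.

First, cut $I$ into $\lceil(2\Lambda)^{1/r}\rceil$ equal intervals. On each such interval $J$ we have $|J|^r\sup_J\|v^{(r)}\|\le\frac12$. So the Taylor polynomial $p$ of $v$ of order $r-1$ at a point of $J$ satisfies $\|v-p\|\le\frac12\le\frac12\|v\|$ on $J$. In particular $\frac12\le\|p\|\le2\Lambda$.

Second, unless $\|p\|$ is constant, cut at the points where $\|p\|$ is an integer power of $2$. Since $\|p\|^2$ is a polynomial of degree less than $2r$, each interval splits into at most $2r(\log_2\Lambda+3)$ parts. On each part $J$,
$$\sup_J\|v\|\le2\sup_J\|p\|\le4\inf_J\|p\|\le6\inf_J\|v\| .$$
Therefore, for $1\le s\le r$,
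$$|J|^s\sup_J\|v^{(s)}\|\le c_r\Big(\sup_J\|v\|+|J|^r\sup_J\|v^{(r)}\|\Big)\le7c_r\inf_J\|v\| .$$
The first inequality is the Landau--Kolmogorov inequality, with $c_r$ depending only on $r$. After rescaling $J$ to $[0,1]$, it follows from Taylor's formula and the equivalence of norms on the polynomials of degree less than $r$.

Third, cut each part into $\lceil14c_r\rceil$ equal intervals. On these, $f^N\gamma$ is $r$-bounded.

The total number of intervals is at most $C_r\Lambda^{1/r}\log\Lambda$, where $C_r$ depends only on $r$. Choose $r>2\eta^{-1}\log L$, then $N$ so large that this number is at most $e^{\eta N}$, and finally $\delta$.
\end{proof}

Fix these $r,N,\delta$. If $n\ge0$ is a multiple of $N$, we call an interval $J$ \textit{$n$-admissible} for $\gamma$ when $f^k\gamma$ is $r$-bounded on $J$ and $\size(f^k\gamma,J)\le\delta$ for $k=0,N,2N,\dots,n$. This property also passes to subintervals.

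\begin{Lemma}\label{Lem:cover}
Let $I$ be $0$-admissible for $\gamma$, let $m$ be a positive multiple of $N$, and let $Z\subset I$ be compact. Assume one of the following:
\begin{enumerate}
\item[(a)] $\diam f^k\gamma(Z)\le\delta/2$ for all $0\le k\le m$;
\item[(b)] $\diam(Z)\cdot\|(f^k\gamma)'(t)\|\le\delta/2$ for all $t\in Z$ and $0\le k\le m$.
\end{enumerate}
Then $Z$ is covered by at most $e^{\eta m}$ subintervals of $I$ that are $m$-admissible for $\gamma$.
\end{Lemma}

\begin{proof}
Suppose that $Z$ is covered by at most $e^{\eta k}$ subintervals that are $k$-admissible, where $k<m$ is a multiple of $N$. This holds for $k=0$. Lemma \ref{Lem:cut}, applied to $f^k\gamma$, refines the cover into at most $e^{\eta(k+N)}$ intervals on which $f^{k+N}\gamma$ is $r$-bounded. Discard those that miss $Z$, and replace each remaining one by the convex hull $J$ of its intersection with $Z$. The endpoints of $J$ lie in $Z$. Hence $\size(f^{k+N}\gamma,J)\le\delta$, by the second inequality of \eqref{eq:straight} in case (a) and by the first in case (b). Thus the new intervals are $(k+N)$-admissible.
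\end{proof}

\subsection{A weighted covering and the pressure inequality}\label{SEC:weights}

Choose $\rho_0\in(0,\delta/4]$ such that $\|x-y\|\le\rho_0$ implies $|\phi(x)-\phi(y)|\le\eta$ and $\|fx-fy\|\le\delta/4$ for $x,y\in M$. By the definition of pressure through separated sets \cite[Chapter 9]{Wal82} and the definition of $b(\phi)$, we can fix a large multiple $m$ of $N$ and a maximal $(m,\rho_0)$-separated set $Y\subset M$ such that
\begin{equation}\label{eq:m}
\sum_{y\in Y}e^{S_m\phi(y)}\le e^{m(P+\eta)},\qquad \max_MS_m\phi\le m(b(\phi)+\eta),\qquad e^{\eta m}\ge4 .
\end{equation}
For a nonzero vector $v\in T_xM$, define
$$\Psi(v):=\begin{cases}S_m\phi(x)+m\Delta&\text{if $v$ is $m$-slow},\\ S_m\phi(x)&\text{otherwise}.\end{cases}$$

\begin{Lemma}\label{Lem:weights}
Let $I$ be $0$-admissible for $\gamma$ and let $n\ge1$. There are finitely many $nm$-admissible intervals $J_i\subset I$, with weights $w_i>0$, such that $\sum_iw_i\le e^{nm(P+4\eta)}$ and every $t\in I$ lies in some $J_i$ with
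$$\log w_i\ge\sum_{j=0}^{n-1}\Psi\big((f^{jm}\gamma)'(t)\big).$$
\end{Lemma}

\begin{proof}
For $n=1$ we take the union of two families.

For each $y\in Y$, the set
$$Z_y:=\{t\in I:\|f^k\gamma(t)-f^ky\|\le\rho_0,~\forall~0\le k<m\}$$
satisfies condition (a) of Lemma \ref{Lem:cover}. Cover it by that lemma, and give each interval the weight $e^{S_m\phi(y)+\eta m}$, which is at least $e^{S_m\phi(\gamma(t))}$ for $t\in Z_y$. Since $Y$ is maximal, the sets $Z_y$ cover $I$. So this family serves every $t$ for which $\gamma'(t)$ is not $m$-slow. Its total weight is at most $e^{m(P+3\eta)}$.

Next, cut $I$ into $\lceil2e^{\chi m}\rceil\le3e^{\chi m}$ equal parts. In each part, the set $Z$ of parameters $t$ for which $\gamma'(t)$ is $m$-slow is compact. It satisfies condition (b), because
$$\diam(Z)\cdot\|(f^k\gamma)'(t)\|\le\frac{|I|}{2e^{\chi m}}\cdot e^{\chi k}\|\gamma'(t)\|\le\frac\delta2 .$$
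Cover each such $Z$ by Lemma \ref{Lem:cover}, and give each interval the weight
$$e^{m(b(\phi)+\eta+\Delta)}=e^{m(P-\chi+\eta)},$$
which is at least $\sup e^\Psi$. This family serves the remaining $t$. It has at most $3e^{m(\chi+\eta)}$ members, so its total weight is at most $3e^{m(P+2\eta)}$. By \eqref{eq:m}, the two families together weigh at most $e^{m(P+4\eta)}$.

To pass from $n$ to $n+1$, note that each $J_i$ is $0$-admissible for $f^{nm}\gamma$. Apply the case $n=1$ to this curve on $J_i$, and multiply the resulting weights by $w_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:main}]
The integer $m$ was fixed above without reference to any measure. Let $\mu$ be ergodic with positive entropy. Put $\psi:=S_m\phi+m\Delta\cdot\mathbf 1_{B^u_m}$, so that $\psi(x)=\Psi(v)$ when $v$ spans $E^u(x)$. Take any numbers $c<\int\psi~{\rm d}\mu$ and $h<h_\mu(f)$.

The limit of the Birkhoff averages of $\psi$ under $f^m$ has integral $\int\psi~{\rm d}\mu$, so it exceeds $c$ on a set of positive measure. Together with Theorem \ref{Thm:classical}, this gives $\rho>0$, $n_0\ge1$ and a set $G$ with $\mu(G)>0$ such that
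\begin{equation}\label{eq:G}
\sum_{j=0}^{n-1}\psi(f^{jm}y)\ge cn,\qquad\mu^u_y\big(V(y,nm,\rho)\big)\le e^{-hnm},\qquad\forall y\in G,~\forall n\ge n_0 .
\end{equation}
Choose a typical $x$ for which $\nu:=\mu^u_x$ gives positive mass to $G$. After removing a $\nu$-null set from $G$, every $y\in G$ satisfies $\mu^u_y=\nu$, $W^u(y)=W^u(x)$ and $T_yW^u(x)=E^u(y)$. Parametrize $W^u(x)$ by a curve $\gamma$. Every parameter has a $0$-admissible neighborhood, so some $0$-admissible interval $I$ satisfies $\nu(G\cap\gamma(I))>0$.

Apply Lemma \ref{Lem:weights} with $n\ge n_0$. By \eqref{eq:G}, the arcs $\gamma(J_i)$ with $w_i\ge e^{cn}$ cover $G\cap\gamma(I)$, and there are at most $e^{nm(P+4\eta)-cn}$ of them. Admissibility gives $\size(f^k\gamma,J_i)\le L^N\delta$ for all $0\le k\le nm$. Fix an integer $q>L^N\delta/\rho$ and cut each $J_i$ into $q$ equal parts. If the image of a part under $\gamma$ contains a point $y\in G$, then it is contained in $V(y,nm,\rho)$. Hence
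$$0<\nu(G\cap\gamma(I))\le q\cdot e^{nm(P+4\eta)-cn}\cdot e^{-hnm},\quad\forall n\ge n_0 .$$
Letting $n\to\infty$ gives $h+c/m\le P+4\eta$. Now let $h\to h_\mu(f)$ and
$$\frac cm\to\frac1m\int\psi~{\rm d}\mu=\int\phi~{\rm d}\mu+\Delta\cdot\mu(B^u_m).$$
This proves the proposition.
\end{proof}

\subsection{From slow vectors to Pesin sets}

The remaining step involves only the derivative of $f$. In it, $m$ is again arbitrary.

\begin{Lemma}\label{Lem:Pesin}
For every $\varepsilon>0$ there is $\theta\in(0,1)$ with the following property. For every $m\ge1$ there is $\ell\ge1$ such that every ergodic measure $\mu$ with positive entropy satisfies
$$\mu\big(M\setminus\PES^{\chi,\varepsilon}_\ell(f)\big)\le\frac2\theta\,\mu(B^u_m\cup B^s_m).$$
\end{Lemma}

\begin{proof}
Put $B:=B^u_m\cup B^s_m$ and
$$A:=\chi+\log L,\qquad\kappa:=\frac{2\log L}{\chi}\ge2,\qquad\varepsilon':=\min\Big\{\frac\chi2,\frac\varepsilon\kappa\Big\},\qquad\theta:=\frac{\varepsilon'}{2A}.$$
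We work on an invariant set of full measure on which $E^u$ and $E^s$ are defined. As these are lines, the norms of $Df$ along them are multiplicative. We claim that for all $y$ and $n\ge0$,
\begin{equation}\label{eq:growth}
\log\|Df^n|_{E^u(y)}\|\ge\chi n-Am-A\cdot\#\{0\le j<n:f^jy\in B\}.
\end{equation}
Each iterate contributes at least $-\log L=\chi-A$ to the left side, so the claim holds for $n\le m$. For $n>m$ we use induction. If $y\in B$, apply the claim to $fy$ and $n-1$. If $y\notin B$, there is $1\le k\le m$ with $\|Df^k|_{E^u(y)}\|>e^{\chi k}$, and we apply the claim to $f^ky$ and $n-k$. The same argument proves \eqref{eq:growth} with $f^{-1},E^s$ in place of $f,E^u$.

Let $R$ be the set of points $x$ such that, for every $n\ge1$ and both choices of sign,
$$\#\{0\le j<n:f^{\pm j}x\in B\}\le\theta n .$$
The maximal ergodic inequality for $f$ and for $f^{-1}$ gives $\mu(M\setminus R)\le2\mu(B)/\theta$. It remains to show that $R\subset\PES^{\chi,\varepsilon}_\ell(f)$ for $\ell:=L(2e^{Am+\varepsilon'})^\kappa$.

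Let $x\in R$ and $k\in\ZZ$, and put $K:=e^{Am+\varepsilon'(|k|+1)}$. Then
\begin{equation}\label{eq:K}
K\le L(2K)^\kappa\le\ell e^{|k|\varepsilon}.
\end{equation}
For every $n\ge1$, at most $2\theta(|k|+n+1)$ times $j\in[k-n,k+n]$ satisfy $f^jx\in B$. Apply \eqref{eq:growth} at $f^{k-n}x$, its stable version at $f^{k+n}x$, and \eqref{eq:growth} at $f^kx$. We obtain
\begin{equation}\label{eq:three}
\max\Big\{\|Df^{-n}|_{E^u(f^kx)}\|,~\|Df^{n}|_{E^s(f^kx)}\|,~\|Df^{n}|_{E^u(f^kx)}\|^{-1}\Big\}\le Ke^{-(\chi-\varepsilon')n}.
\end{equation}
By \eqref{eq:K} and $\varepsilon'\le\varepsilon$, this gives the first condition in the definition of the Pesin set.

For the angle, let $e^u,e^s$ be unit vectors spanning $E^u(f^kx),E^s(f^kx)$, and take $n:=\lceil\frac2\chi\log(2K)\rceil$. Since $\chi-\varepsilon'\ge\chi/2$, \eqref{eq:three} gives $\|Df^ne^u\|\ge2$ and $\|Df^ne^s\|\le\frac12$. So $v:=e^u-\langle e^u,e^s\rangle e^s$ satisfies $\|Df^nv\|\ge1$. Using \eqref{eq:K} again,
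$$\sin\angle(e^u,e^s)=\|v\|\ge L^{-n}\ge L^{-1}(2K)^{-\kappa}\ge\ell^{-1}e^{-|k|\varepsilon}.$$
This is the second condition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:B} and \ref{Thm:A}]
Given $\varepsilon$, take $\theta$ from Lemma \ref{Lem:Pesin} and put $C:=4/(\theta\Delta)$. Given $\tau$, put $\eta:=\tau/(4C)$. The numbers $P(\phi)$, $P_\mu(\phi)$ and $b(\phi)$ are the same for $f$ and $f^{-1}$. Apply Proposition \ref{Prop:main} to both maps, let $m$ be the larger of the two integers, and take $\ell$ from Lemma \ref{Lem:Pesin}. Since $B^u_m$ and $B^s_m$ decrease with $m$, every ergodic $\mu$ with positive entropy satisfies
$$\mu\big(M\setminus\PES^{\chi,\varepsilon}_\ell(f)\big)\le\frac2\theta\cdot\frac{2\big(P-P_\mu(\phi)+4\eta\big)}{\Delta}=C\big(P-P_\mu(\phi)\big)+\tau .$$
If $h_\mu(f)=0$, then $P-P_\mu(\phi)\ge P-b(\phi)>\Delta$, so the right side exceeds $1$ and the bound is trivial. This proves Theorem \ref{Thm:B}.

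Under the hypothesis of Theorem \ref{Thm:A}, \eqref{eq:gap} allows any $\chi\in(0,h_{\rm top}(f)-{\rm Var}(\phi))$. If $\mu_n$ are ergodic and $P_{\mu_n}(\phi)\to P$, then for each $\tau>0$ we get $\liminf_n\mu_n(\PES^{\chi,\varepsilon}_\ell(f))\ge1-\tau$ for all large $\ell$. Hence $f$ is $\chi$-SPR for $\phi$.
\end{proof}

\section{Statistical properties of equilibrium states}\label{SEC:mixing}

We deduce Theorem \ref{Thm:mixing} from the same two general results as \cite{LuY26}. Neither was used above. They concern Borel homoclinic classes, which are invariant Borel sets, each with a period; see \cite{BCS25}. For such a set $X$, write $P_X(\phi):=\sup\{P_\mu(\phi):\mu(X)=1\}$.

\begin{Theorem}[{\cite[Theorem 6.12]{BCS22}}]\label{Thm:class}
For a topologically mixing $C^\infty$ surface diffeomorphism with positive topological entropy, a single Borel homoclinic class carries all ergodic measures of positive entropy, and its period is $1$.
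\end{Theorem}

\begin{Theorem}[{\cite[Theorem G]{BCS25}}]\label{Thm:BCS}
Let $X$ be a Borel homoclinic class of period $1$ of a $C^{1+\alpha}$ diffeomorphism $f$, and let $\phi$ be H\"older continuous. Assume that there is $\chi>0$ such that for every $\varepsilon\in(0,\chi/2]$ there are $\ell\ge1$, $P_0<P_X(\phi)$ and $\tau>0$ with
$$\mu\text{ ergodic},\quad\mu(X)=1,\quad P_\mu(\phi)>P_0\quad\Longrightarrow\quad\mu(\PES^{\chi,\varepsilon}_\ell(f))>\tau .$$
Then exactly one invariant measure on $X$ attains $P_X(\phi)$, and it has exponential decay of correlations in the sense of Theorem \ref{Thm:mixing}.
\end{Theorem}

The hypothesis is stated in \cite{BCS25} in terms of Pesin blocks. For $\varepsilon\le\chi/2$, a nonempty set $\PES^{\chi,\varepsilon}_\ell(f)$ is a $(\chi/2,\varepsilon)$-Pesin block in that terminology.

\begin{proof}[Proof of Theorem \ref{Thm:mixing}]
By \eqref{eq:gap} we have $b(\phi)<P(\phi)$, and this is all that we use about the size of $\phi$. Every ergodic measure with $P_\mu(\phi)>b(\phi)$ has positive entropy, so it is carried by the class $X$ of Theorem \ref{Thm:class}. By ergodic decomposition, $P_X(\phi)=P(\phi)$ and every equilibrium state is carried by $X$. Theorem \ref{Thm:B} supplies the hypothesis of Theorem \ref{Thm:BCS}, which gives the conclusion.
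\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur12} D. Burguet, Symbolic extensions in intermediate smoothness on surfaces, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{45} (2012), 337--362.

\bibitem{Bur24P} D. Burguet, Maximal measure and entropic continuity of Lyapunov exponents for $C^r$ surface diffeomorphisms with large entropy, \textit{Ann. Henri Poincar\'e} \textbf{25} (2024), 1485--1510.

\bibitem{Bur24S} D. Burguet, SRB measures for $C^\infty$ surface diffeomorphisms, \textit{Invent. Math.} \textbf{235} (2024), 1019--1062.

\bibitem{BLT26} D. Burguet, G. Liao and Y. Tong, Entropic continuity of Lyapunov exponents in arbitrary dimension, arXiv:2611.34165.

\bibitem{BLY25} D. Burguet, C. Luo and D. Yang, Effective SPR property for surface diffeomorphisms and three-dimensional vector fields, arXiv:2512.03515.

\bibitem{BCS22} J. Buzzi, S. Crovisier and O. Sarig, Measures of maximal entropy for surface diffeomorphisms, \textit{Ann. of Math.} \textbf{195} (2022), 421--508.

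\bibitem{BCS22I} J. Buzzi, S. Crovisier and O. Sarig, Continuity properties of Lyapunov exponents for surface diffeomorphisms, \textit{Invent. Math.} \textbf{230} (2022), 767--849.

\bibitem{BCS25} J. Buzzi, S. Crovisier and O. Sarig, Strong positive recurrence and exponential mixing for diffeomorphisms, arXiv:2501.07455.

\bibitem{Che99} N. Chernov, Decay of correlations and dispersing billiards, \textit{J. Stat. Phys.} \textbf{94} (1999), 513--556.

\bibitem{LeY85} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension, \textit{Ann. of Math.} \textbf{122} (1985), 540--574.

\bibitem{LuY26} C. Luo and D. Yang, Strong positive recurrence for potential and exponential mixing of equilibrium states of surface diffeomorphisms, arXiv:2602.04275.

\bibitem{New89} S. Newhouse, Continuity properties of entropy, \textit{Ann. of Math.} \textbf{129} (1989), 215--235.

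\bibitem{Rue78} D. Ruelle, An inequality for the entropy of differentiable maps, \textit{Bol. Soc. Brasil. Mat.} \textbf{9} (1978), 83--87.

\bibitem{Rue79} D. Ruelle, Ergodic theory of differentiable dynamical systems, \textit{Publ. Math. IH\'ES} \textbf{50} (1979), 27--58.

\bibitem{Wal82} P. Walters, \textit{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Yom87} Y. Yomdin, Volume growth and entropy, \textit{Israel J. Math.} \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
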